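# Automorphisms of quantum matrices at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Launois and Lenagan, and Yakimov in the square case, determined the automorphisms of $\mathcal O_q(M_{m,n})$ when $q$ is not a root of unity. We determine exactly when their description holds at a root of unity of order $\ell\ge3$, over any field. It holds if and only if $m$ and $n$ have different 2-adic valuations and, if $\ell=4$, also $\gcd(m,n)\le2$. Otherwise the automorphism group contains a nonabelian free group. For all $m,n$, their description holds for the automorphisms that preserve the $\ell$-centre. We also prove a general rigidity criterion and apply it to multiparameter quantum matrices and quantum Schubert cells.

## 1. Introduction

Let $K$ be a field, $q\in K^\times$ and $mn\ge2$. The algebra $R=\mathcal O_q(M_{m,n})$ has generators $Y_{ia}$ of degree one ($1\le i\le m$, $1\le a\le n$). For $i<j$ and $a<b$ the relations are
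$$Y_{ia}Y_{ib}=qY_{ib}Y_{ia},\qquad Y_{ia}Y_{ja}=qY_{ja}Y_{ia},\qquad Y_{ib}Y_{ja}=Y_{ja}Y_{ib},$$
$$Y_{ia}Y_{jb}-Y_{jb}Y_{ia}=(q-q^{-1})Y_{ib}Y_{ja}.$$
Let $H\cong(K^\times)^{m+n-1}$ be the group of automorphisms that rescale rows and columns. Put $G=H$ if $m\ne n$, and $G=H\rtimes\langle\tau\rangle$ if $m=n$, where $\tau$ is transposition. Write $v_2$ for the 2-adic valuation.

### Previous results

Suppose $q$ is not a root of unity. Launois and Lenagan [LL1] proved over $\mathbb C$ that $\operatorname{Aut}R=G$ if $m\neq n$ and $\{m,n\}\ne\{1,3\}$. They also proved that $R$ is primitive exactly when $v_2(m)\ne v_2(n)$. For $m=n$, the equality $\operatorname{Aut}R=G$ was proved for $n=2$ in [AC], for $n=3$ in [LL2], and for all $n$ by Yakimov [Y]. Multiparameter extensions under torsion-freeness hypotheses appear in [GY1, J].

At roots of unity the following was known.

- If $\min(m,n)=1$ or $q=-1$, then $R$ is a skew polynomial ring. These are treated by the discriminant methods of [CPWZ, CYZ].
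- Gaddis and Lamkin [GaL] showed in characteristic zero that square quantum matrices have non-graded automorphisms, and that the automorphism group contains a free group. They also showed that multiparameter $2\times2$ quantum matrices with polynomial centre have only graded automorphisms.
- Jin [J] determined the *graded* automorphisms in the square case.
- For odd order, Wu and Yakimov [WY] determined the automorphisms of quantum cluster algebras, including quantum Schubert cells, that fix the $\ell$-centre *pointwise*.

To my knowledge, $\operatorname{Aut}R$ had not been determined at any root of unity for any $m,n\ge2$.

### New results

**Theorem A.** *Let $q$ have finite order $\ell\ge3$. Then $\operatorname{Aut}R=G$ if and only if*
$$v_2(m)\ne v_2(n)\quad\text{and}\quad\bigl(\ell\ne4\ \text{ or }\ \gcd(m,n)\le2\bigr).\tag{$*$}$$
*If $(*)$ holds, then $\operatorname{Aut}R\cong(K^\times)^{m+n-1}$. If it fails, then $\operatorname{Aut}R$ contains the free product of two copies of the additive group of $K[t]$, and hence a nonabelian free group.*

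Apart from the exception at $\ell=4$, the primitivity criterion of [LL1] is therefore also the criterion for rigidity at roots of unity. The smallest exception is $3\times6$.

Let $x_{ia}$ be the largest quantum minor with consecutive rows and columns whose bottom right entry is $Y_{ia}$. It has size $\min(i,a)$. The $m+n-1$ minors with $i=m$ or $a=n$ are the *boundary minors*, denoted $b_k$ in [LL1]. Let $\Delta$ be their product. Let $Z_0$ be the $\ell$-centre, the subalgebra generated by the $Y_{ia}^\ell$.

**Theorem B.** *Let $q$ have finite order $\ell\ge3$. For all $m,n$ and all $\phi\in\operatorname{Aut}R$, the following are equivalent:*

*(a) $\phi\in G$; (b) $\phi(\Delta)$ is homogeneous; (c) $\phi(Z_0)=Z_0$.*

For $m=n$ this is a form of the Launois–Lenagan conjecture that remains true at roots of unity. For $2\times2$ matrices and odd $\ell$, compare the discriminant argument of [NTY].

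Section 2 proves a general necessary and sufficient condition for rigidity (Theorem C). Section 5 applies these methods to multiparameter quantum matrices of every size (Theorem D) and to quantum Schubert cells (Theorem E). We do not give generators for $\operatorname{Aut}R$ when $(*)$ fails.

Several ingredients are borrowed. Studying unipotent automorphisms inside a quantum torus is Yakimov's idea [Y], although his rigidity theorem does not apply at roots of unity. Leading-term valuations on quantum tori are classical; see [Ar]. Lemma 2.3 extends the elementary automorphisms of skew polynomial rings in [CPWZ]. The lattice computations are in the spirit of [DKP, BCL, JP].

## 2. Algebras with a chart

Let $A=\bigoplus_{t\ge0}A_t$ be a finitely generated Noetherian graded domain with $A_0=K$, and let $D$ be its division ring of fractions. We write $\deg f$ for the top degree of $f$. Every factor of a nonzero homogeneous element of $A$ is homogeneous.

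An automorphism $\phi$ is *unipotent* if $\phi(f)-f\in A_{>t}$ for all $t$ and all $f\in A_t$. Equivalently, $\phi$ preserves the lowest homogeneous component of every element.

A *chart* of $A$ consists of homogeneous elements $x_1,\dots,x_N\in A$ of positive degree and a partition $\{1,\dots,N\}=E\sqcup F$ such that:

1. the $x_i$ commute pairwise up to nonzero scalars;
2. the monomials $x^u=x_1^{u_1}\cdots x_N^{u_N}$, $u\in\mathbb N^N$, are linearly independent;
3. $A$ lies in the subalgebra $S\subseteq D$ generated by all the $x_i$ and by the $x_i^{-1}$ with $i\in E$.

Let $P$ be the span of the $x^u$ with $u\in\mathbb N^N$. Let $T$ be the quantum torus with basis $x^u$, $u\in\mathbb Z^N$. Then
$$P\subseteq A\subseteq S\subseteq T$$
are inclusions of graded algebras. Define a bicharacter $\chi$ and its radical $L$ by
$$x^ux^{u'}=\chi(u,u')x^{u'}x^u,\qquad L=\{u\in\mathbb Z^N:\chi(u,\cdot)=1\}.$$
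An integer vector is *primitive* if its entries have greatest common divisor 1.

Order $\mathbb Z^N$ first by $\deg x^u$ and then lexicographically. For $0\ne f\in T$, let $v(f)$ be the largest exponent occurring in $f$. Then $v(fg)=v(f)+v(g)$ and $\deg f=\deg x^{v(f)}$. For $\phi\in\operatorname{Aut}A$, define an endomorphism $M_\phi$ of $\mathbb Z^N$ by
$$M_\phi e_i=v(\phi(x_i)).$$

**Lemma 2.1.** *We have $\ker M_\phi\subseteq L$. If $\phi$ is unipotent and $\phi\ne\mathrm{id}$, then $\ker M_\phi$ contains a primitive vector.*

*Proof.* Write $M=M_\phi$. Apply $\phi$ to $x_ix_j=\chi(e_i,e_j)x_jx_i$ and compare leading terms. This gives $\chi(Me_i,Me_j)=\chi(e_i,e_j)$. So $M$ preserves $\chi$, and $\ker M\subseteq L$.

A nonzero kernel contains a primitive vector. It therefore suffices to show that $\phi=\mathrm{id}$ when $\phi$ is unipotent and $M$ is injective.

Let $0\neq f\in A$ have nonzero homogeneous components $f_t$. Choose a monomial $\zeta\in P$ such that every $\zeta f_t$ lies in $P$. For $u\in\mathbb N^N$ the values $v(\phi(x^u))=Mu$ are pairwise distinct. Hence $v(\phi(\zeta f_t))=Mu$ for some exponent $u$ occurring in $\zeta f_t$.

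Different $\zeta f_t$ have no exponent in common. So the values $v(\phi(\zeta f_t))$ are pairwise distinct, and so are the values $v(\phi(f_t))$. The largest leading term in $\sum_t\phi(f_t)$ therefore cannot cancel, and
$$\deg\phi(f)=\max_t\deg\phi(f_t)\ge\deg f.$$
The inequality holds because $\phi$ is unipotent.

Now let $0\ne g\in A_t$ and $f=\phi^{-1}(g)$. The lowest component of $f$ is $g$, and $\deg f\le\deg g=t$. Hence $f=g$. ∎

We shall use the following condition on a chart.

**(C)** There is a prime $p$ that divides $u_i$ for all $u\in L$ and all $i\in E$.

**Lemma 2.2.** *Assume (C). A unipotent automorphism $\phi$ that fixes $x_k$ for every $k\in F$ is the identity.*

*Proof.* Let $u\in\ker M_\phi\subseteq L$, and write $u=u_E+u_F$ according to the partition. Then $u_E\in p\mathbb Z^N$ and $0=M_\phi u=M_\phi u_E+u_F$. So $u\in p\mathbb Z^N$, and $u$ is not primitive. Apply Lemma 2.1. ∎

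For the next two results assume $N\ge2$ and $\chi^\ell=1$ for some $\ell\ge1$. Then $\ell\mathbb Z^N\subseteq L$ and every $x_i^\ell$ is central. Call $k\in F$ *loose* if some $u\in L$ has $u_k=1$. It is enough that some $u\in L$ have $u_k$ prime to $\ell$.

**Lemma 2.3.** *If $k$ is loose, then $A$ has unipotent automorphisms sending $x_k$ to elements of arbitrarily large degree. If two indices are loose, then the group of unipotent automorphisms contains the free product $(K[t],+)*(K[t],+)$.*

*Proof.* Choose a power $\zeta$ of $\prod_{i\in E}x_i^\ell$ such that $\zeta f\in P$ for all $f$ in a finite generating set of $A$. Choose $u\in L$ with $u_k=1$, and put
$$g_k=x^{u'},\qquad u'=e_k-u+\ell r\sum_{i\ne k}e_i.$$
Take $r$ so large that $g_k\in\zeta P$, that $\deg g_k>\deg x_k$, and that $u'_i\ge2$ for all $i\ne k$.

Fix $j\ne k$. For $h\in K[t]$ put $g=g_k\,h(x_j^\ell)$. This element does not involve $x_k$. Since $u'\equiv e_k\pmod L$, it has the same commutation relations as $x_k$ with every other $x_i$. Hence
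$$\sigma_h(x_k)=x_k+g,\qquad\sigma_h(x_i)=x_i\quad(i\ne k)$$
defines an endomorphism of $S$. We have $\sigma_h\sigma_{h'}=\sigma_{h+h'}$, so these maps form a group $\Gamma_k\cong(K[t],+)$.

Each $\sigma_h$ fixes $\zeta$, preserves $P$, and induces the identity on $P/\zeta P$. For each chosen generator $f$ of $A$, it follows that
$$\sigma_h(f)-f=\zeta^{-1}\bigl(\sigma_h(\zeta f)-\zeta f\bigr)\in P\subseteq A.$$
So $\Gamma_k$ acts on $A$, and faithfully because $x_k\in A$. Its elements are unipotent because $\deg g_k>\deg x_k$. This proves the first claim.

Suppose $j$ is also loose, and define $\Gamma_j$ by interchanging $j$ and $k$. Let $\deg'$ be the total degree in $x_j$ and $x_k$ on $P$. Let $\omega$ be a nonempty alternating product of nonidentity elements of $\Gamma_j$ and $\Gamma_k$. We claim that if its rightmost factor lies in $\Gamma_k$, then
$$\deg'\omega(x_k)>\deg'\omega(x_j)\ge1,$$
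and symmetrically for $\Gamma_j$.

Write $\omega=\omega'\sigma_h$. By induction, or because $\omega'=\mathrm{id}$, we have $\deg'\omega'(x_j)\ge\deg'\omega'(x_k)\ge1$. Now $\omega(x_j)=\omega'(x_j)$ and $\omega(x_k)=\omega'(x_k)+\omega'(g)$, where $\deg'\omega'(g)\ge2\deg'\omega'(x_j)$. The claim follows, so $\omega\ne\mathrm{id}$. ∎

**Theorem C.** *Suppose $A$ has a chart with $N\ge2$ and $\chi^\ell=1$ that satisfies (C). Suppose also that $A\cap x_kS=x_kA$ for all $k\in F$. Then the identity is the only unipotent automorphism of $A$ if and only if no index is loose.*

For $E=\varnothing$ the algebra is a skew polynomial ring; compare [CPWZ, CYZ].

*Proof.* One direction is Lemma 2.3. For the other, assume that no index is loose, and let $\phi$ be unipotent.

The centre of $T$ is spanned by the $x^u$ with $u\in L$, and $T$ is free of rank $[\mathbb Z^N:L]$ over it. So the PI degree $s$ of $T$ satisfies $s^2=[\mathbb Z^N:L]$. Since $T$ is a central localization of $A$, the algebra $A$ also has PI degree $s$.

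Fix $k\in F$ and let $\Lambda=\{u:u_k=0\}$. As $k$ is not loose, $\Lambda+L\ne\mathbb Z^N$. The radical of $\chi|_\Lambda$ thus has index at most
$$[\Lambda:\Lambda\cap L]=[\Lambda+L:L]<s^2.$$
The ring $S/x_kS$ embeds in the quantum torus on $\Lambda$, so its PI degree is at most $s-1$. By the Amitsur–Levitzki theorem it satisfies the standard identity $\mathrm{St}_{2s-2}$, whereas $A$ does not.

By multilinearity there are homogeneous $f_i\in A$ such that $g=\mathrm{St}_{2s-2}(f_1,\dots,f_{2s-2})$ is nonzero. This element is homogeneous. Its preimage $\phi^{-1}(g)$ is also a value of $\mathrm{St}_{2s-2}$, so it lies in $A\cap x_kS=x_kA$. Thus $\phi(x_k)$ is a factor of $g$, and so it is homogeneous. Unipotence gives $\phi(x_k)=x_k$. Lemma 2.2 now gives $\phi=\mathrm{id}$. ∎

### Constructing charts

Suppose $A$ is an iterated Ore extension in homogeneous generators $X_1,\dots,X_N$ of positive degree. Write $A_{(k)}$ for the subalgebra generated by $X_1,\dots,X_k$, and suppose that
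$$X_jX_k-\lambda_{jk}X_kX_j\in A_{(k-1)}\qquad(j<k,\ \lambda_{jk}\in K^\times).$$
Let $\lambda$ be the alternating bicharacter with $\lambda(e_j,e_k)=\lambda_{jk}$ for $j<k$.

Partition $\{1,\dots,N\}$ into subsets called *strings*. Write $k^-$ and $k^+$ for the predecessor and successor of $k$ in its string. For $u\in\mathbb Z^N$ define $U\in\mathbb Z^N$ by $U_k=u_k+u_{k^+}+u_{k^{++}}+\cdots$. The map $u\mapsto U$ is an automorphism of $\mathbb Z^N$.

**Lemma 2.4.** *Let $x_1,\dots,x_N$ be homogeneous elements that commute pairwise up to nonzero scalars and satisfy*
$$x_k\in K^\times x_{k^-}X_k+A_{(k-1)},\tag{1}$$
*where $x_{k^-}=1$ if $k$ is first in its string. Then they form a chart, with $F$ the set of last elements of strings. The map $u\mapsto U$ carries $L$ onto the radical of $\lambda$. Moreover $u_k=U_k$ for $k\in F$, and $u_k=U_k-U_{k^+}$ for $k\in E$.*

*Proof.* Order the basis $X^U$ of $A$ lexicographically, with the exponent of $X_N$ most significant. Leading terms then multiply as in the skew polynomial ring with parameters $\lambda_{jk}$. By (1), the leading exponent of $x^u$ is $U$. Hence the $x^u$ are linearly independent and $\chi(u,u')=\lambda(U,U')$. Since $k^-\in E$, induction using (1) gives $X_k\in S$ for all $k$. The last sentence follows from the definition of $U$. ∎

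## 3. The chart of quantum matrices

In Sections 3 and 4, $q$ has finite order $\ell\ge3$.

With its generators in lexicographic order, $R$ is an iterated Ore extension of the above kind. We regard exponent vectors as $m\times n$ integer matrices. Then $\lambda(U,U')=q^{U\cdot BU'}$, where
$$(BU)_{ia}=\sum_{b>a}U_{ib}-\sum_{b<a}U_{ib}+\sum_{j>i}U_{ja}-\sum_{j<i}U_{ja}.$$

For $I=\{i_1<\dots<i_s\}$ and $J=\{a_1<\dots<a_s\}$, the quantum minor is
$$[I|J]=\sum_{\pi\in S_s}(-q)^{\operatorname{inv}\pi}Y_{i_1a_{\pi(1)}}\cdots Y_{i_sa_{\pi(s)}}.$$
Suppose $I$ and $J$ are intervals. Put $\rho(j)=-1,0,1$ according as $j<\min I$, $j\in I$ or $j>\max I$. Define $\kappa(b)$ in the same way from $J$. We use the standard relations, valid for every $q$ ([PW, Chapter 4], [GoL, §5]):
$$[I|J]\,Y_{jb}=q^{\rho(j)+\kappa(b)}\,Y_{jb}\,[I|J]\qquad\text{unless }\rho(j)=\kappa(b)\ne0.\tag{2}$$

The minor $x_{ia}$ meets the first row or the first column. So (2) applies to $x_{ia}$ and every $Y_{jb}$ with $j\le i$. All terms of a minor use the same rows and columns. Hence $x_{ia}$ commutes with $x_{jb}$ up to a power of $q$ whenever $j\le i$, and this covers all pairs.

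Take the diagonals $a-i=\text{const}$ as strings. The definition of a minor gives (1). By Lemma 2.4, **the $x_{ia}$ form a chart of $R$**. The set $F$ consists of the last row and the last column, and $L$ corresponds to
$$\mathcal L=\{U:BU\equiv0\pmod\ell\}.$$

Put $r=m+n$ and $d=\gcd(m,n)$. If $v_2(m)=v_2(n)$, then $m/d$ and $n/d$ are both odd. Otherwise $r/d$ is odd.

**Lemma 3.1.** *Let $U\in\mathcal L$. Define $z_k\in\mathbb Z/\ell$, for $k\in\mathbb Z/r$, by*
$$z_{-i}=\sum_bU_{ib}\quad(1\le i\le m),\qquad z_{a-1}=-\sum_jU_{ja}\quad(1\le a\le n).$$
*Then, in $\mathbb Z/\ell$,*
$$2U_{ia}=z_{a-i-1}-z_{a-i},\qquad z_{k+n}=-z_k,\qquad\sum_kz_k=0.\tag{3}$$
*In particular, the chart satisfies (C).*

*Proof.* Define
$$\alpha_{i,a}=\sum_{b>a}U_{ib}-\sum_{b\le a}U_{ib}\qquad(1\le i\le m,\ 0\le a\le n),$$
$$\beta_{i,a}=\sum_{j\le i}U_{ja}-\sum_{j>i}U_{ja}\qquad(0\le i\le m,\ 1\le a\le n).$$
Then
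$$(BU)_{ia}=\alpha_{i,a-1}-\beta_{i,a}=\alpha_{i,a}-\beta_{i-1,a}.$$
So each staircase $\dots,\alpha_{i,a},\beta_{i,a+1},\alpha_{i+1,a+1},\dots$ is constant modulo $\ell$. It starts at some $\alpha_{i,0}\equiv z_{-i}$ or some $\beta_{0,a}\equiv z_{a-1}$. Therefore $\alpha_{i,a}\equiv z_{a-i}$ and $\beta_{i,a}\equiv z_{a-i-1}$.

The first identity in (3) follows from $\alpha_{i,a-1}-\alpha_{i,a}=2U_{ia}$. The second follows from $\alpha_{i,n}=-\alpha_{i,0}$ and $\beta_{m,a}=-\beta_{0,a}$, since $-m\equiv n\pmod r$. The third holds because the row sums and the column sums have the same total.

Finally, (3) gives $2(U_{ia}-U_{i+1,a+1})\equiv0\pmod\ell$. So (C) holds for any prime dividing $\ell/\gcd(\ell,2)$, which exceeds 1. ∎

**Proposition 3.2.** *If $(*)$ holds, then $L$ contains no primitive vector. If $(*)$ fails, then every index in $F$ is loose.*

*Proof.* Assume $(*)$, and suppose $U\in\mathcal L$ is primitive. The number $r/d$ is odd and $n(r/d)\equiv0\pmod r$. Iterating $z_{k+n}=-z_k$ therefore gives $2z_k=0$. By (3), $4U\equiv0\pmod\ell$. Primitivity forces $\ell=4$, and so $d\le2$.

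Now $z_k\in\{0,2\}$ and $z_{k+n}=z_k$, so $z$ has period $d$. If $d=2$, then $0=\sum z_k=(r/2)(z_0+z_1)$ with $r/2$ odd, which gives $z_0=z_1$. Thus $z$ is constant for both $d=1$ and $d=2$. By (3), $2U\equiv0\pmod4$, contradicting primitivity.

Now assume $(*)$ fails. Fix $(i_0,a_0)\in F$ and put $s=a_0-i_0$. We need an element of $\mathcal L$ whose $(i_0,a_0)$ entry is prime to $\ell$. For an integer sequence $(y_k)_{k\in\mathbb Z}$, put $U_{ia}=y_{a-i-1}-y_{a-i}$. The four sums in $BU$ telescope, giving
$$(BU)_{ia}=(y_{a-1}+y_{a-1-m})-(y_{-i}+y_{n-i}).\tag{4}$$

*Case 1: $v_2(m)=v_2(n)$.* Choose $y$ with $y_{s-1}=1$, $y_s=0$ and $y_{k+d}=1-y_k$ for all $k$. Since $m/d$ and $n/d$ are odd, both brackets in (4) equal 1. So $BU=0$ and $U_{i_0a_0}=1$.

*Case 2: $\ell=4$ and $d\ge3$.* Put $y_k=1$ if $k\equiv s\pm1\pmod d$, and $y_k=0$ otherwise. Then $U_{i_0a_0}=1$ and $(BU)_{ia}=2(y_{a-1}-y_{-i})$.

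The totals $\sum_iy_{-i}=2m/d$ and $\sum_ay_{a-1}=2n/d$ agree modulo 2. Hence there is an integer matrix $U'$ whose row sums are $y_{-i}$ and whose column sums are $y_{a-1}$, modulo 2. It satisfies $(BU')_{ia}\equiv y_{-i}+y_{a-1}\pmod2$. So $U+2U'\in\mathcal L$, and its $(i_0,a_0)$ entry is odd. ∎

## 4. Proofs of Theorems A and B

**Proposition 4.1.** *Every automorphism of $R$ has the form $g\psi$ with $g\in G$ and $\psi$ unipotent. In particular, $G$ is the group of graded automorphisms.*

The first step below is from [LL1]. For $m=n$, the graded automorphisms are also determined in [J].

*Proof.* Let $\phi\in\operatorname{Aut}R$. For each generator $Y$ there is another generator $Y'$ with $YY'=q^{\pm1}Y'Y$. Applying $\phi$ and comparing lowest components shows that $\phi(Y)$ has zero constant term. So $\phi$ and $\phi^{-1}$ preserve every $R_{\ge t}$. Thus $\phi$ induces a graded automorphism $g$, and $g^{-1}\phi$ is unipotent. It remains to show that $g\in G$.

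For matrix positions $s,t$, write $s\to t$ if they share a row or a column and $s$ strictly precedes $t$.

**Claim.** If $\xi=\sum\xi_sY_s$ and $\eta=\sum\eta_sY_s$ satisfy $\xi\eta=q\eta\xi$, then $s\to t$ whenever $\xi_s\eta_t\ne0$.

Expand $\xi\eta-q\eta\xi$ in ordered monomials. The coefficient of $Y_s^2$ gives $\xi_s\eta_s=0$. If $s\to t$, the coefficient of $Y_sY_t$ gives $(q^{-1}-q)\xi_t\eta_s=0$, so $\xi_t\eta_s=0$.

Next consider a rectangle with diagonal corners $s,t$ (with $s$ at the top left) and antidiagonal corners $s',t'$. The coefficient of $Y_sY_t$ gives $\xi_s\eta_t+\xi_t\eta_s=0$. The two summands have product zero, so both vanish. The coefficient of $Y_{s'}Y_{t'}$ then gives $\xi_{s'}\eta_{t'}+\xi_{t'}\eta_{s'}=0$, and again both summands vanish. This proves the claim.

Since $g$ is invertible on $R_1$, there is a permutation $\pi$ such that $Y_{\pi(s)}$ occurs in $g(Y_s)$ for all $s$. By the claim, $\pi$ is an automorphism of the finite directed graph defined by $\to$. It is thus an automorphism of the product order on $\{1,\dots,m\}\times\{1,\dots,n\}$. Such an automorphism is the identity or, if $m=n$, transposition. Composing with $\tau$ if necessary, we may assume $\pi=\mathrm{id}$.

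Suppose $Y_{s'}$ occurs in $g(Y_s)$ with $s'\ne s$. By the claim, every neighbour of $s$ is a neighbour of $s'$, with the same direction of arrow. In particular, $s'$ shares no row or column with $s$. The two positions then have only two common neighbours, while $s$ has $m+n-2$ neighbours. So $m=n=2$, and the directions force $\{s,s'\}=\{(1,2),(2,1)\}$.

In this remaining case $g$ rescales $Y_{11}$ and $Y_{22}$ and preserves $KY_{12}+KY_{21}$. The last defining relation gives $g(Y_{12})g(Y_{21})\in K^\times Y_{12}Y_{21}$. Unique factorization in $K[Y_{12},Y_{21}]$ shows that $g(Y_s)$ cannot involve two generators, a contradiction.

Hence $g(Y_{ia})=\mu_{ia}Y_{ia}$ for all $i,a$. The last defining relation gives $\mu_{ia}\mu_{jb}=\mu_{ib}\mu_{ja}$, so $g\in H$. ∎

**Proof of Theorem A.** Suppose $(*)$ holds. By Proposition 3.2 and Lemma 2.1, the identity is the only unipotent automorphism. By Proposition 4.1, $\operatorname{Aut}R=G$, and $G=H$ because $m\ne n$.

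Suppose $(*)$ fails. Then all $m+n-1\ge2$ indices in $F$ are loose, and Lemma 2.3 gives the free product. Its nonidentity elements are unipotent, so they do not lie in $G$. A free product of two infinite groups contains a nonabelian free group. ∎

**Proof of Theorem B.** Clearly (a) implies (b) and (c). Both (b) and (c) are unchanged when $\phi$ is composed on the left with an element of $G$. By Proposition 4.1 we may therefore assume that $\phi$ is unipotent, and we must prove $\phi=\mathrm{id}$.

Assume (b). The image of each boundary minor is a factor of $\phi(\Delta)$, so it is homogeneous. Hence $\phi$ fixes each boundary minor. Lemmas 3.1 and 2.2 give $\phi=\mathrm{id}$.

Assume (c), and let $H_\ell=\{h\in H:h^\ell=1\}$. This group is the pointwise stabilizer of $Z_0$ in $\operatorname{Aut}R$ (compare [WY]). Indeed, if $\psi(Y_{ia})^\ell=Y_{ia}^\ell$ for all $i,a$, then each $\psi(Y_{ia})$ is homogeneous of degree one. So $\psi\in G$, and then $\psi\in H_\ell$.

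It follows that $\phi$ normalizes $H_\ell$. For $h\in H_\ell$, the automorphism $\phi h\phi^{-1}h^{-1}$ is both graded and unipotent, so it is the identity. Thus $\phi$ commutes with $H_\ell$.

The action of $H_\ell$ extends to $T$, and each monomial is an eigenvector. Since $\phi(x_{ia})$ has the same character as $x_{ia}$, so does its leading monomial. Therefore $x^{M_\phi u}$ and $x^u$ have the same character for all $u$.

Suppose $\phi\ne\mathrm{id}$. Lemma 2.1 gives a primitive $u\in\ker M_\phi\subseteq L$, and $x^u$ is then fixed by $H_\ell$. Multiplying one row or one column by $q$ is an element of $H_\ell$. Hence all row sums and column sums of the corresponding matrix $U$ vanish modulo $\ell$. By (3), $2U\equiv0\pmod\ell$. This is impossible, since $U$ is primitive and $\ell\ge3$. ∎

## 5. Two further families

### Multiparameter quantum matrices

Keep $q$ of finite order $\ell\ge3$. Grade $R$ by $\mathbb Z^m\oplus\mathbb Z^n$, with $\operatorname{wt}Y_{ia}=(e_i,e_a)$. Let $c$ be a bicharacter of this group whose values are roots of unity. The twist $R^c$ has product $f*g=c(\operatorname{wt}f,\operatorname{wt}g)fg$. The multiparameter quantum matrix algebras of [AST] arise from the one-parameter algebra by such twisting.

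Write $\operatorname{wt}U$ for the vector of row and column sums of $U$. The Ore presentation of $R^c$ has bicharacter
$$\lambda^c(U,U')=q^{U\cdot BU'}\,\frac{c(\operatorname{wt}U,\operatorname{wt}U')}{c(\operatorname{wt}U',\operatorname{wt}U)}.$$

**Theorem D.** *Every automorphism of $R^c$ preserving $R^c_{\ge1}$ is graded if and only if no matrix in the radical of $\lambda^c$ has an entry 1 in its last row or last column. This holds, in particular, if the centre of $R^c$ is generated by the powers $Y_{ia}^e$ for some $e>1$.*

*Proof.* As $R^c$ is generated in degree one, the first condition says that the identity is the only unipotent automorphism. By Lemma 2.4, the $x_{ia}$ form a chart of $R^c$. Its bicharacter has finite order. We check the other hypotheses of Theorem C.

The matrix $W=e_{ia}-e_{i,a+1}-e_{i+1,a}+e_{i+1,a+1}$ has weight zero, and $W\cdot BU=2(U_{ia}-U_{i+1,a+1})$. So for $U$ in the radical, the order of $q^2$ divides $U_{ia}-U_{i+1,a+1}$. This gives (C).

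Let $x$ be a boundary minor, the quantum determinant of an $s\times s$ block. The ring $\mathcal O_q(M_s)/(\det_q)$ is a domain for every $q$ [GoL]. Enlarging the block by one adjacent row or column at a time presents $R$ as an iterated Ore extension of $\mathcal O_q(M_s)$.

By (2), $x$ commutes with every generator up to a scalar. So at each step the automorphism rescales $x$ and the skew derivation kills it. Hence $R/xR$ is an iterated Ore extension of a domain, and is a domain. Its twist $R^c/xR^c$ is also a domain, because the grading group is orderable.

Now work in the chart of $R^c$, and let $f\in R^c\cap xS$. There is a monomial $\zeta$ in the variables indexed by $E$ with $f\zeta\in xP\subseteq xR^c$. Since $\zeta\notin xS$ and $R^c/xR^c$ is a domain, $f\in xR^c$. Theorem C therefore applies.

Finally, suppose the centre is generated by the $Y_{ia}^e$. Then the radical of $\lambda^c$ contains $e\mathbb Z^{mn}$. Its index is the rank of $R^c$ over its centre, which is $e^{mn}$. So the radical equals $e\mathbb Z^{mn}$. ∎

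### Quantum Schubert cells

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with root lattice $Q$, normalized so that short roots have square length 2. Let $w=s_{i_1}\cdots s_{i_N}$ be a reduced expression with $N\ge2$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$, so that $w_k=s_{\beta_k}w_{k-1}$.

We use two facts about the dual integral form of the quantum Schubert cell $A_q(\mathfrak n_+(w))$ over $\mathbb Z[q^{\pm1/2}]$, with $q$ now an indeterminate [GY2, §§3, 5–7].

- It is an iterated Ore extension in dual PBW generators $X_k$ of weight $\beta_k$. For $j<k$ one has $\lambda_{jk}=q^{\pm(\beta_j,\beta_k)}$, with one global sign depending on conventions.
- It contains the quantum minors $x_k=D_{\varpi_{i_k},w_k\varpi_{i_k}}$. These are homogeneous and commute pairwise up to powers of $q$. They satisfy (1), with a unit as coefficient, for the strings $\{k:i_k=i\}$.

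Let $\varepsilon\in K$ have odd order $\ell\ge3$, prime to 3 in type $G_2$. Let $A_\varepsilon(w)$ be the specialization $q^{1/2}\mapsto\varepsilon^{(\ell+1)/2}$, graded by height. Both facts survive specialization, so Lemma 2.4 gives a chart. Let $\delta_w$ be the determinant of $1+w$ on $Q$.

**Theorem E.** *If $\ell\nmid\delta_w$, then the identity is the only unipotent automorphism of $A_\varepsilon(w)$. The converse holds if $\ell$ is prime or $\mathfrak g$ is classical. In particular, for classical $\mathfrak g$, nonidentity unipotent automorphisms exist exactly when $-1$ is an eigenvalue of $w$.*

*Proof.* For $U\in\mathbb Z^N$ put $\gamma_k=\sum_{j\le k}U_j\beta_j$. Then $U$ lies in the radical of $\lambda$ exactly when
$$(\beta_k,\gamma_N-\gamma_k-\gamma_{k-1})\equiv0\pmod\ell\qquad\text{for all }k.\tag{5}$$

Assume (5), and put $\mu_k=\gamma_N-2\gamma_k$. Since $(\beta_k,\beta_k)/2$ is prime to $\ell$, condition (5) says that $\langle\mu_{k-1},\beta_k^\vee\rangle\equiv2U_k\pmod\ell$. Hence $\mu_k\equiv s_{\beta_k}\mu_{k-1}$, and so $\mu_k\equiv w_k\mu_0$, modulo $\ell Q$.

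As $\mu_N=-\mu_0$, we get $(1+w)\mu_0\in\ell Q$. Multiplying by the adjugate gives $\delta_w\mu_0\in\ell Q$. Therefore $2\delta_wU\equiv0\pmod\ell$. If $U$ is primitive, then $\ell\mid\delta_w$. Lemma 2.1 gives the first assertion.

For the converse, let $\nu$ be an integral weight and put $U_k=\langle\nu,\alpha_{i_k}^\vee\rangle$. Then $\gamma_k=\nu-w_k\nu$. Since $\beta_k$ is orthogonal to $w_k\nu+w_{k-1}\nu$, the left side of (5) equals $-(\beta_k,\nu+w\nu)$. The vector $U$ is constant on strings. By Lemma 2.3 it suffices to choose $\nu$ so that (5) holds and some $U_k$ is prime to $\ell$.

Suppose $\ell$ is prime and divides $\delta_w$. Choose $\nu\in Q\setminus\ell Q$ with $\nu+w\nu\in\ell Q$. Then (5) holds. Also $\gamma_N\equiv2\nu\not\equiv0\pmod{\ell Q}$, so some $U_k$ is prime to $\ell$.

Suppose $\mathfrak g$ is classical. Then $w$ is a signed permutation in the usual coordinates, so $\delta_w$ is zero or a power of 2. Thus $\ell\mid\delta_w$ exactly when $-1$ is an eigenvalue of $w$. In that case some cycle of $w$ supports a vector $\nu\ne0$ with coordinates in $\{0,\pm1\}$ and $w\nu=-\nu$. Then (5) holds and every $U_k$ lies in $\{0,\pm1,\pm2\}$. Some $U_k$ is nonzero, because $\gamma_N=2\nu$. ∎
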